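\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\Pd}{\operatorname{pd}\nolimits}
\newcommand{\Gd}{\operatorname{G-dim}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Spec}{\operatorname{Spec}\nolimits}
\newcommand{\p}{\operatorname{p}\nolimits}
\newcommand{\q}{\operatorname{q}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
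\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Modules with almost reducible complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergh's vanishing theorems apply to modules over a local ring which
reach finite projective dimension after successive self-extensions.
We show that it suffices to reach bounded Betti numbers when the
residue field is algebraic over a finite field, and that this fails
for every other residue field. For a module with bounded Betti numbers
over an arbitrary local ring, we show that one long interval of
vanishing in high degrees forces (co)homology to vanish outside a set
of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Over a complete intersection, the cohomology of two modules cannot
vanish on a long interval of degrees and then reappear. Bergh traced
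this to a property of the first module alone. A module $M$ over a local
ring $A$ has \emph{reducible complexity} if there are successive
self-extensions $\eta_1,\dots,\eta_c$, each lowering the complexity and
preserving the depth, which lead from $M$ to a module of finite
projective dimension. For such $M$ and nonzero $N$, suppose
$\Ext_A^i(M,N)$ vanishes in $|\eta_1|+\cdots+|\eta_c|-c+1$ consecutive
degrees above $\depth A-\depth M$. Then, by \cite[Theorem 3.1]{Ber},
the last nonzero cohomology module lies in degree $\depth A-\depth M$.
The counterpart for homology is \cite[Theorem 3.3]{Ber}.

Results of this kind have since been obtained for two further classes.
The modules of finite \emph{reducing projective dimension} were
introduced in \cite{ArC}, and are studied in \cite{ArT}, \cite{CKLM}
and \cite{AHT}. Those of finite \emph{quasi-projective dimension} were
introduced in \cite{GJT}; see \cite{FeL} and \cite{Mat} for recent
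work. Both definitions require that a module or complex of finite
projective dimension be built from $M$. Slow growth of the Betti
numbers is not in general a substitute for this. Indeed, Jorgensen and
\c{S}ega \cite{JoS} found a module with constant Betti numbers for
which the last nonzero $\Ext_A^i(M,N)$ occurs arbitrarily late as $N$
varies.

We shall study the modules which can be reduced to one having bounded
Betti numbers, with no assumption on the self-extensions of the latter.
When the residue field is algebraic over a finite field, we extend
Bergh's theorems to this class (Theorems \ref{thm:ext} and
\ref{thm:tor}). The ring need not be Cohen--Macaulay or contain a
field. This covers modules, of every positive complexity, whose
reducing projective dimension and quasi-projective dimension are both
infinite. The condition on the residue field is the weakest possible.
Without it, we prove that for a module with bounded Betti numbers one
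long interval of vanishing in high degrees still forces vanishing
outside a set of density zero (Theorem \ref{thm:density}), and that
this set can be infinite. We also prove the Auslander--Reiten
conjecture for the whole class over every local ring
(Theorem \ref{thm:ar}).

The method combines three known ideas. The first is the counting
argument which turns boundedness into periodicity over finite fields,
used for group algebras by Alperin \cite{Alp} and recently for
commutative rings by Lyle \cite{Lyl}. The second is the replacement of
a local ring by a differential graded algebra of finite length, whose
modules can be studied geometrically, as in the work of Nasseh and
Sather-Wagstaff \cite{NSW}. The third is the recurrence argument of
Bell, Ghioca and Tucker \cite{BGT} for self-maps of Noetherian spaces.
Dynamical methods were applied in \cite{BSS} to $\Tor$ of a sheaf
twisted by the powers of an automorphism. Here no automorphism is
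given, and the main point is that taking syzygies can play its role.

\section{Almost reducible complexity}

In what follows $(A,\m,k)$ is a commutative Noetherian local ring of
embedding dimension $e$, and $E$ is the injective hull of $k$. All
other $A$-modules are finitely generated. We write $\ell$ for length
and $\beta_n(X)$ for the $n$th Betti number of $X$, and we give the
zero module infinite depth. Following \cite{Ber}, we put
$$\p(X,N)=\sup\{i\mid\Ext_A^i(X,N)\ne0\},\qquad
\q(X,N)=\sup\{i\mid\Tor^A_i(X,N)\ne0\}.$$
Both are nonnegative when $X$ and $N$ are nonzero.

If a nonzero module $X$ has finite Gorenstein dimension $g=\Gd X$, then
$g=\depth A-\depth X=\p(X,A)$ by \cite{AuB}. In this case $X$ has a
\emph{complete resolution}: an exact complex $T$ of free modules, with
$\Hom_A(T,A)$ exact, which agrees with the minimal free resolution of
$X$ in degrees $\ge g$. The homology of $T\otimes_AN$ is the \emph{Tate
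homology} of $X$ and $N$. The Gorenstein dimension is finite if
$\Pd X<\infty$ or if $A$ is Gorenstein.

\begin{definition}\label{def}
A \emph{reduction} of a nonzero module $M$ consists of modules
$M=K_0,K_1,\dots,K_c$, where $c\ge0$, and exact sequences
$$0\to K_{i-1}^{a_i}\to K_i\to\Omega^{n_i}(K_{i-1})^{b_i}\to0
\qquad(1\le i\le c)$$
with $a_i,b_i\ge1$ and $n_i\ge0$. The syzygies may be taken in any free
resolutions. We say that $M$ has \emph{almost reducible complexity} if
it has a reduction in which $K_c$ has bounded Betti numbers.
\end{definition}

\begin{remark}
A module of finite reducing projective dimension has, by definition, a
reduction with $\Pd K_c<\infty$. For a module of reducible complexity
we have in addition $a_i=b_i=1$, $n_i=|\eta_i|-1$ and
$\depth K_c=\depth M$.
\end{remark}

The first lemma collects the properties of a single step. These are
well known; compare \cite[Section 3]{Ber}.

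\begin{lemma}\label{lem:step}
Let $0\to X^a\to Y\to\Omega^n(X)^b\to0$ be exact, with $a,b\ge1$. Fix a
module $N$, and let $H_i(-)$ denote either $\Ext_A^i(-,N)$ for all $i$,
or $\Tor^A_i(-,N)$ for all $i$.
\begin{enumerate}
\item[(i)] $\min\{\depth X,\depth A\}=\min\{\depth Y,\depth A\}$.
\item[(ii)] If $i\ge1$ and $H_i(X)=H_{i+n}(X)=0$, then $H_i(Y)=0$.
\item[(iii)] If $i\ge0$ and $H_i(Y)=H_{i+1}(Y)=0$, then
$H_i(X)^a\simeq H_{i+n+1}(X)^b$.
\item[(iv)] Let $X$ and $N$ be nonzero. If $\p(X,N)$ is finite, it
equals $\p(Y,N)$. The same holds for $\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\min\{\depth X,\depth A\}$, so that
$\depth\Omega^n(X)\ge\delta$. Then $\Ext_A^i(k,Y)=0$ for $i<\delta$,
and $\Ext_A^\delta(k,X)^a$ embeds in $\Ext_A^\delta(k,Y)$. This gives
(i). Parts (ii) and (iii) follow from the long exact sequence, since
$H_i(\Omega^n(X))\simeq H_{i+n}(X)$ for $i\ge1$. The same sequence
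shows that $H_i(Y)\ne0$ if $H_i(X)\ne0$ and $H_{i+n+1}(X)=0$. Together
with (ii), this gives (iv).
\end{proof}

We next show that Definition \ref{def} goes beyond the classes
mentioned in the introduction. The construction is a variant of those
in \cite{GaP} and \cite{JoS}. The use of the parameter $1+\pi$ over a
discrete valuation ring also occurs in \cite{LyN}.

\begin{example}
Let $V$ be a field or a discrete valuation ring, and put
$$A=V[x,y,z,u]/(x^2,\,y^2,\,z^2,\,u^2,\,zu,\,xz,\,yu).$$
Choose units $\alpha_1,\dots,\alpha_m$ and elements
$\gamma_1,\dots,\gamma_m$ of $V$. Consider the square matrices of size
$m+1$ given by
$$\Delta=\operatorname{diag}(1,-\alpha_1,\dots,-\alpha_m),\qquad
\Phi=\begin{pmatrix}0&\gamma\\0&0\end{pmatrix},\qquad
\Psi=\begin{pmatrix}1&0\\-\mathbf{1}&I_m\end{pmatrix},$$
where $\gamma$ is the row of the $\gamma_j$ and $\mathbf{1}$ is a
column of ones. For $n\in\mathbb{Z}$ let
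$$\partial_n=xI+(-1)^ny\Delta+z\Delta^{-n}\Phi\Delta^n+(-1)^nu\Psi.$$
The only monomials which can occur in $\partial_n\partial_{n+1}$ are
$xy$, $xu$ and $yz$, and their coefficients cancel. We therefore have a
complex $T$ of free modules. Filter $A$ by the ideals
$(z)\subset(z,u)\subset(y,z,u)$. The four factors are $V[y]/(y^2)$ and
three copies of $V[x]/(x^2)$, on which $\partial_n$ acts as
$\pm y\Delta$ and as $x$, respectively. Hence $T$ is exact, and for the
same reason so is $\Hom_A(T,A)$. Thus $M=\Coker\partial_1$ has constant
Betti numbers and Gorenstein dimension zero.

Suppose that $V$ is a field. For $\lambda\in V$, let
$N_\lambda=A/(x,y,z-\lambda u)$, which is $V[u]/(u^2)$. On
$T\otimes_AN_\lambda$ the map $\partial_n$ becomes $(-1)^nu\Theta_n$,
where
$$\Theta_n=\begin{pmatrix}1&(\lambda\gamma_j\alpha_j^n)_j\\
-\mathbf{1}&I_m\end{pmatrix},\qquad
\sigma_n:=\det\Theta_n=1+\lambda\sum_j\gamma_j\alpha_j^n.$$
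The $n$th homology is $\Ker\Theta_n\oplus\Coker\Theta_{n+1}$ as a
vector space. Cohomology is computed in the same way from the
transposes, so for $n\ge1$ we get
\begin{equation}\label{eq:zeros}\tag{$\dagger$}
\Tor^A_n(M,N_\lambda)\ne0\iff\sigma_n\sigma_{n+1}=0
\iff\Ext_A^n(M,N_\lambda)\ne0.
\end{equation}
In particular, take $m=1$ and $\gamma_1=-1$, let $\alpha_1$ have
infinite order, and put $\lambda=\alpha_1^{-\nu}$ with $\nu\ge1$. Then
$\sigma_n=0$ only for $n=\nu$, and so
\begin{equation}\label{eq:late}\tag{$\ddagger$}
\p(M,N_\lambda)=\q(M,N_\lambda)=\nu.
\end{equation}

Now let $V$ be $\mathbb{Z}_p$ with $\pi=p$, or $\mathbb{F}_p[[\pi]]$,
and take $m=1$, $\gamma_1=-1$ and $\alpha_1=1+\pi$. The residue field
of $A$ is finite. Localizing at $\pr=(x,y,z,u)$ replaces $V$ by its
fraction field, so by \eqref{eq:late} the finite values of
$\q(M_\pr,-)$ are unbounded. A reduction of $M$ with $\Pd K_c<\infty$
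would localize, and would bound these values by
Lemma \ref{lem:step}(iv). Hence $M$ has infinite reducing projective
dimension.

Its quasi-projective dimension is infinite as well. Otherwise there
would be a bounded nonexact complex $P$ of projective $A_\pr$-modules
whose homology modules are sums of copies of $M_\pr$. If $\Ho_j(P)$ is
the top homology and $\nu=\q(M_\pr,N)$ is finite, then
$\Ho_{j+\nu}(P\otimes N)\simeq\Tor_\nu(\Ho_j(P),N)\ne0$, which again
bounds $\nu$.

Finally, regard $M$ as a module over
$A'=A[v_1,\dots,v_c]/(v_1^2,\dots,v_c^2)$ annihilated by the $v_i$. It
has complexity $c+1$. The modules
$K_i=M\otimes_AA'/(v_{i+1},\dots,v_c)$ form a reduction with all
$n_i=0$, and $K_c$ has constant Betti numbers. Since
$\Tor^{A'}(M,A'\otimes_AN)\simeq\Tor^A(M,N)$, and likewise after
localizing, the two dimensions remain infinite over $A'$.
\end{example}

Our aim is now to detect vanishing from a bounded amount of data. Let
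$C$ be the Koszul complex on a minimal generating set of $\m$. For a
complex $X$ with finitely generated homology modules, we have
\begin{equation}\label{eq:koszul}\tag{$*$}
\Ho_{n-e}(X)=\cdots=\Ho_n(X)=0\ \Longrightarrow\
\Ho_n(C\otimes_AX)=0\ \Longrightarrow\ \Ho_n(X)=0.
\end{equation}
This follows by adjoining one generator at a time, using Nakayama's
Lemma for the second implication. By a result of Serre (see
\cite[Lemma 4.1.6]{Avr}) we may fix $s>e$ such that the subcomplex
$J=\bigoplus_i\m^{s-i}C_i$ is exact. This is a differential graded (DG)
ideal. Hence $B=C/J$ is a DG algebra of finite length, with
$B_0=A/\m^s$, and $C\to B$ is a quasi-isomorphism.

By a \emph{probe} we mean a DG $B$-module of finite length concentrated
in degrees $0,\dots,e$. Given a complex $T$ of finitely generated free
$A$-modules and a probe $L$, we put
$$h_L(n)=\ell\,\Ho_n(L\otimes_AT).$$
This number depends only on $L$ and on the matrices of
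$T_{n+1}\to\cdots\to T_{n-e-1}$ modulo $\m^s$. It is essential that
neither $s$ nor the length of this segment depends on $L$. The shifted
Matlis dual $L^*=\Sigma^e\Hom_A(L,E)$ is again a probe. We have
$L^{**}\simeq L$ and
$$h_{L^*}(n+e)=\ell\,\Ho^n\Hom_A(T,L).$$

\begin{lemma}\label{lem:probe}
Let $T$ be a complex of finitely generated free modules.
\begin{enumerate}
\item[(i)] For every module $N$ there is a probe $L=L(N)$ such that
\begin{gather*}
\Ho_i(N\otimes_AT)=0\text{ for }n-e\le i\le n
\ \Rightarrow\ h_L(n)=0\ \Rightarrow\ \Ho_n(N\otimes_AT)=0,\\
\Ho^i\Hom_A(T,N)=0\text{ for }n-e\le i\le n
\ \Rightarrow\ h_{L^*}(n)=0\ \Rightarrow\ \Ho^{n-e}\Hom_A(T,N)=0.
\end{gather*}
\item[(ii)] If $T$ is a free resolution of a module, then for every
probe $L$ there is a probe $L^+$ with $h_{L^+}(n)=h_L(n+1)$ for all
$n>e$.
\item[(iii)] If $\Hom_A(T,A)$ is exact, then for every probe $L$ there
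is a probe $L^-$ with $h_{L^-}(n+1)=h_L(n)$ for all $n\in\mathbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the terms of $T$ are free, the functors $-\otimes_AT$ and
$\Hom_A(T,-)$ preserve quasi-isomorphisms between bounded complexes.

(i) Let $G$ be a free resolution of $N$, and write $\tau X$ for the
truncation $X/(X_{>e}+\partial X_{e+1})$. Then $L=\tau(B\otimes_AG)$ is
a probe. The homology of $C\otimes_AG$ lies in degrees $0,\dots,e$, so
we have quasi-isomorphisms of bounded complexes
$$C\otimes_AN\longleftarrow\tau(C\otimes_AG)\longrightarrow L.$$
Therefore $L\otimes_AT$ has the homology of $C\otimes_AN\otimes_AT$,
and $\Hom_A(T,L)$ has that of $C\otimes_A\Hom_A(T,N)$. Now apply
\eqref{eq:koszul}.

(ii) Every element of $L_0$ is a cycle, so there is a morphism
$B^r\to L$ which is surjective in degree zero. Its shifted mapping cone
$Y$ fits into an exact sequence of DG modules
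$$0\to\Sigma^{-1}L\to Y\to B^r\to0.$$
It is concentrated in degrees $-1,\dots,e$, and $\Ho_{-1}(Y)=0$. The DG
submodule $L^+$ consisting of $Y_{>0}$ and the cycles in $Y_0$ is thus
a probe quasi-isomorphic to $Y$. If $T$ resolves $X$, then
$\Ho_n(B\otimes_AT)\simeq\Ho_n(C\otimes_AX)=0$ for $n>e$. The claim
follows from the long exact sequence.

(iii) Here $\Hom_A(T,C)$ is exact, and hence so is $\Hom_A(T,B)$.
Applying $\Hom_A(T,-)$ to the sequence in (ii) gives
$h_{(L^+)^*}(n+1)=h_{L^*}(n)$ for all $n$ and all probes $L$. We may
therefore take $L^-=((L^*)^+)^*$.
\end{proof}

For the rest of this section, $K$ is a nonzero module with bounded
Betti numbers and $F$ is its minimal free resolution. Unless otherwise
stated, $h_L$ is computed from $F$. Let $I$ be the set of integers
greater than $e$. Call a subset of $I$ \emph{closed} if it is a finite
intersection of sets of the form
$$Z(L,r)=\{n\in I\mid h_L(n)\ge r\},$$
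with $L$ a probe and $r$ an integer. By Lemma \ref{lem:probe}(ii), if
$Z$ is closed and $j\ge0$, then $Z-j=\{n\in I\mid n+j\in Z\}$ is
closed.

\begin{lemma}\label{lem:dcc}
The closed subsets of $I$ satisfy the descending chain condition.
\end{lemma}

\begin{proof}
By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat homomorphism
from $B_0$ to an Artinian local ring $\Lambda$ with maximal ideal
$\m\Lambda$ and algebraically closed residue field $\bar k$. Extending
scalars to $\Lambda$ preserves the length of homology.

If $k$ has characteristic $p>0$, let $V$ be the ring of Witt vectors of
$\bar k$ and put $\pi=p$. Otherwise let $V=\bar k[[\pi]]$. By Cohen's
structure theorem $\Lambda$ is a finite $V$-algebra with the same
residue field, and $\pi^s\Lambda=0$. In both cases an element of $V$ is
a sequence of coordinates from $\bar k$, and the ring operations are
given by polynomials in the coordinates. Moreover, $\pi^jV$ consists of
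the elements whose first $j$ coordinates vanish.

Fix generators of the $V$-module $\Lambda$. Every element of $\Lambda$
is a combination of these, with coefficients whose coordinates vanish
beyond the first $s$. Write the matrix entries of
$F_{n+1}\to\cdots\to F_{n-e-1}$, read in $\Lambda$, in this form, and
let $(v_\iota)$ be the family of all the coefficients. Their
coordinates give a point $\omega(n)$ in an affine space over $\bar k$
determined by the ranks of the segment. Only finitely many lists of
ranks occur. We thus obtain a map $\omega$ from $I$ to a finite
disjoint union of affine spaces. This union is Noetherian, so it
suffices to show that each $Z(L,r)$ is the preimage of a Zariski closed
set.

Fix $L$ and a list of ranks. The part of
$\Lambda\otimes_{B_0}L\otimes_AF$ in degrees $n+1,n,n-1$ has the form
$$U''\xrightarrow{\ f\ }U\xrightarrow{\ f'\ }U',$$
where the three $V$-modules have finite length and do not depend on
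$n$. We have $f\oplus f'=\varphi+\sum v_\iota\varphi_\iota$ for fixed
$V$-linear maps $\varphi$ and $\varphi_\iota$, and
$$h_L(n)=\ell\Coker(f\oplus f')-\ell\,U'.$$
Choose a presentation of $U\oplus U'$ with $\rho$ generators, and lift
$\varphi$ and the $\varphi_\iota$ to free $V$-modules. This gives a
presentation matrix of $\Coker(f\oplus f')$ with $\rho$ rows, whose
entries are fixed polynomials in the $v_\iota$. The length of the
cokernel is the least valuation of a $\rho\times\rho$ minor. It is
therefore at least $j$ precisely when the first $j$ coordinates of all
these minors vanish. These are polynomial conditions on $\omega(n)$.
\end{proof}

A set $S$ of nonnegative integers will be called \emph{sparse} if it
has Banach density zero. This means that for every $\varepsilon>0$, all
sufficiently long intervals $R$ satisfy $|S\cap R|\le\varepsilon|R|$.
Finite unions of sparse sets are sparse, and so are their images and
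preimages under maps $j\mapsto t+jd$ with $d\ge1$. The following result
replaces the last step in a reduction to finite projective dimension.

\begin{proposition}\label{prop:key}
There are integers $t_0>e$ and $d\ge1$ such that the following hold for
every probe $L$ and every $t\ge t_0$.
\begin{enumerate}
\item[(i)] $h_L(t+jd)\le h_L(t)$ for all $j\ge0$ outside a sparse set.
\item[(ii)] If $k$ is algebraic over a finite field, then
$h_L(t+d)=h_L(t)$.
\end{enumerate}
If $\Gd K<\infty$ and $h_L$ is computed from a complete resolution of
$K$, then both statements hold for every $t\in\mathbb{Z}$.
\end{proposition}

\begin{proof}
When (ii) applies it implies (i), so the two parts may be proved with
different choices of $t_0$ and $d$.

(i) The set $I$ is closed and not sparse. By Lemma \ref{lem:dcc} we may
choose $Z_0$ minimal among the closed sets which are not sparse. We
claim that $Z_0\cap(Z_0-d)$ is not sparse for some $d\ge1$. Otherwise,
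for any $D$, the union of these sets over $1\le d\le D$ would be
sparse. The elements of $Z_0$ outside this union are more than $D$
apart, so an interval $R$ contains at most $|R|/D+1$ of them. As $D$ is
arbitrary, $Z_0$ would be sparse. This proves the claim. Since
$Z_0\cap(Z_0-d)$ is closed, minimality gives $Z_0\subseteq Z_0-d$. Fix
$t_0\in Z_0$. Then $t_0+jd\in Z_0$ for all $j\ge0$.

Given $L$ and $t\ge t_0$, consider the closed set
$Z=Z(L,h_L(t)+1)-(t-t_0)$. It does not contain $t_0$, so $Z\cap Z_0$ is
a proper closed subset of $Z_0$ and hence sparse. If
$h_L(t+jd)>h_L(t)$, then $t_0+jd$ lies in $Z\cap Z_0$. This proves (i).

(ii) It suffices to find $t_0>e$ and $d\ge1$ with $h_L(t_0)=h_L(t_0+d)$
for all probes $L$, since we may then apply Lemma \ref{lem:probe}(ii)
repeatedly.

Let $p$ be the characteristic of $k$. As $k$ is perfect, $B$ is an
algebra over $V=W(k)/(p^s)$, where $W$ denotes Witt vectors. The ring
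$V$ is the directed union of the finite rings $V'=W(k')/(p^s)$, with
$k'$ a finite subfield of $k$, and it is flat over each of them. Put
$Y=\tau(B\otimes_AF)$. Decompose the terms of $B$ and $Y$ into cyclic
$V$-modules, and choose a generator for each summand. The unit, the
products and the differentials involve finitely many coefficients,
which all lie in some $V'$. The $V'$-spans of the generators then form
a finite DG algebra $B'$ and a finite DG $B'$-module $Y'$, with
$V\otimes_{V'}B'=B$ and $V\otimes_{V'}Y'=Y$.

The ring $B'_0$ is local, being a finite subring of $B_0$. Hence $Y'$
has a minimal semifree resolution $P'$ over $B'$; see
\cite[Appendix B]{AINS}. Thus $P'$ has a basis with finitely many
elements in each degree, and the degree zero coefficients of its
differential are nonunits. By flatness, $P=V\otimes_{V'}P'$ is a
semifree resolution of $Y$ over $B$. So is $B\otimes_AF$, and the two
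are therefore homotopy equivalent. Consequently
$$h_L(n)=\ell\,\Ho_n(L\otimes_BP)$$
for every probe $L$. The differential of $k\otimes_BP$ is zero, so
taking $L=k$ shows that $P$ has $\beta_n(K)$ basis elements of degree
$n$.

Now $\Ho_n(L\otimes_BP)$ is determined by $L$, the numbers of basis
elements in degrees $n-e-1,\dots,n+1$, and the coefficients of the
differential between these basis elements. The numbers are bounded, and
the coefficients lie in the finite set $B'$. Hence the same data occur
for two different integers $n>e$, which we take as $t_0$ and $t_0+d$.

Finally, let $h_L$ be computed from a complete resolution, and let
$t\in\mathbb{Z}$. Choose $i\ge0$ with $t+i\ge t_0$ and $t+i>\Gd K+e$.
Applying Lemma \ref{lem:probe}(iii) $i$ times gives a probe $L'$ with
$h_L(n)=h_{L'}(n+i)$ for all $n$. For $n\ge t$ the right-hand side may
be computed from $F$, so the statements for $L$ and $t$ follow from
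those for $L'$ and $t+i$.
\end{proof}

\begin{remark}
The proof of (ii) only needs a bound on
$\beta_{n-e-1}(K),\dots,\beta_{n+1}(K)$ for infinitely many $n$. Kimura
\cite[Theorem 1.1]{Kim} has shown that the ratios
$\beta_{n+1}/\beta_n$ are bounded for every module of infinite
projective dimension, so it is enough that
$\liminf\beta_n(K)<\infty$. Taking $L=k$, we see that when $k$ is
algebraic over a finite field, every Betti sequence over $A$ either is
eventually periodic or tends to infinity.
\end{remark}

We attach to $K$ a complex $T$ and two integers $g,w\ge0$. If
$\Gd K<\infty$, then $T$ is a complete resolution and $g=\Gd K$.
Otherwise $T=F$ and $g=t_0$. We put $w=0$ if $\Pd K<\infty$, and
$w=d+e-1$ otherwise. In all cases $T$ computes $\Ext_A^i(K,-)$ and
$\Tor^A_i(K,-)$ for $i>g$, and Proposition \ref{prop:key} holds for $T$
and all $t>g$.

\section{Vanishing results}

We can now extend the theorems of \cite[Section 3]{Ber}. The setting
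for the whole of this section is as follows.

\begin{assumption}
The module $N$ is nonzero, and $M$ has almost reducible complexity. We
fix a reduction as in Definition \ref{def} whose last term $K=K_c$ has
bounded Betti numbers, and we let $T$, $g$ and $w$ be attached to $K$
as above. \emph{Either $k$ is algebraic over a finite field, or
$\Pd K<\infty$.}
\end{assumption}

The integers $g$ and $w$ do not depend on $N$. If $\Gd K<\infty$, for
instance if $A$ is Gorenstein, then Lemma \ref{lem:step}(i) gives
$$g=\depth A-\depth K=\max\{0,\depth A-\depth M\}.$$
For a module of reducible complexity we have $w=0$ and
$g=\depth A-\depth M$, and the first theorem is then exactly
\cite[Theorem 3.1]{Ber}. The new case is the one in which $\Pd K$ is
infinite.

\begin{theorem}\label{thm:ext}
These three conditions are equivalent.
\begin{enumerate}
\item[(i)] For some $t>g$ we have $\Ext_A^{t+i}(M,N)=0$ for
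$0\le i\le w+n_1+\cdots+n_c$.
\item[(ii)] $\p(M,N)<\infty$.
\item[(iii)] $\p(M,N)\le g$.
\end{enumerate}
If they hold and $\Gd K<\infty$, then
$\p(M,N)=\max\{0,\depth A-\depth M\}$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). We deduce (iii) from
(i) by induction on $c$.

Let $c=0$, so that $M=K$. If $\Pd K<\infty$, then $g=\Pd K$ and there
is nothing to prove. Otherwise let $L=L(N)$, and compute $h_{L^*}$ from
$T$. By Lemma \ref{lem:probe}(i), this function vanishes at the $d$
consecutive integers $t+e,\dots,t+w$. By
Proposition \ref{prop:key}(ii) it vanishes at every $n>g$. The second
implication in Lemma \ref{lem:probe}(i) now gives $\Ext_A^i(K,N)=0$ for
$i>g$.

Let $c>0$. By Lemma \ref{lem:step}(ii) we have
$\Ext_A^{t+i}(K_1,N)=0$ for $0\le i\le w+n_2+\cdots+n_c$, so
$\p(K_1,N)\le g$ by induction. Lemma \ref{lem:step}(iii) then gives
$$\Ext_A^i(M,N)^{a_1}\simeq\Ext_A^{i+n_1+1}(M,N)^{b_1}
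\qquad\text{for all }i>g.$$
The interval in (i) meets every residue class modulo $n_1+1$, and
(iii) follows.

Suppose finally that the conditions hold and $\Gd K<\infty$. By
Lemma \ref{lem:step}(iv) we have $\p(K,N)=\p(M,N)\le g$, so it remains
to show that $\Ext_A^g(K,N)\ne0$. Since $\p(K,A)=g$, the number
$\p(K,\Omega^j(N))$ is less than $\infty$ for $j=1,2$, and hence at
most $g$ by the case $c=0$. It follows that $\Ext_A^g(K,-)$ takes a
free presentation of $N$ to an exact sequence. Therefore
$\Ext_A^g(K,N)\simeq\Ext_A^g(K,A)\otimes_AN$, which is nonzero.
\end{proof}

As usual, a bound which is independent of $N$ yields a criterion for
finite projective dimension.

\begin{corollary}\label{cor:gar}
$\p(M,M\oplus A)=\Pd M$.
\end{corollary}

\begin{proof}
This is clear if $\Pd M<\infty$. Conversely, suppose that
$\p(M,M\oplus A)$ is finite, and let $X$ be the $(g+1)$st syzygy in the
minimal free resolution $G$ of $M$. Then $\Ext_A^i(M,X)=0$ for
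$i\gg0$, so $\Ext_A^{g+1}(M,X)=0$ by Theorem \ref{thm:ext}. The
surjection $G_{g+1}\to X$ is thus a coboundary, and by minimality its
image lies in $\m X$. Hence $X=0$.
\end{proof}

The version for homology is proved in the same way.

\begin{theorem}\label{thm:tor}
These three conditions are equivalent.
\begin{enumerate}
\item[(i)] For some $t>g$ we have $\Tor^A_{t+i}(M,N)=0$ for
$0\le i\le w+n_1+\cdots+n_c$.
\item[(ii)] $\q(M,N)<\infty$.
\item[(iii)] $\q(M,N)\le g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we need only deduce (iii) from (i). If $c=0$ we may assume that
$\Pd K=\infty$. For $L=L(N)$, Lemma \ref{lem:probe}(i) shows that $h_L$
vanishes at $t+e,\dots,t+w$. It then vanishes at every $n>g$ by
Proposition \ref{prop:key}(ii), and so $\Tor^A_n(K,N)=0$ for $n>g$. The
induction step is that of Theorem \ref{thm:ext}, with
Lemma \ref{lem:step} applied to $\Tor$.
\end{proof}

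We conclude the section by computing $\q(M,N)$. Over Cohen--Macaulay
rings, formulas of the following type appear in
\cite[Theorem 3.4]{Ber} and \cite{BeJ} for reducible complexity, and in
\cite{CKLM} for finite reducing projective dimension. We use a theorem
of Christensen and Jorgensen \cite[Theorem 2.3]{ChJ}: if
$\Gd X<\infty$ and the Tate homology of $X$ and $N$ vanishes in all
degrees, then $\depth(X\lten_AN)=\depth X+\depth N-\depth A$.

\begin{theorem}\label{thm:depth}
Suppose $\q(M,N)<\infty$.
\begin{enumerate}
\item[(i)] If $\Gd K<\infty$, then $\q(M,N)$ is the largest of $0$ and
the numbers
$$\depth A_\pr-\depth M_\pr-\depth N_\pr\qquad(\pr\in\Spec A).$$
\item[(ii)] If $\Gd M<\infty$, then
$\depth M+\depth N=\depth A+\depth(M\lten_AN)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:step}(iv) we have $\q(K_i,N)=\q(M,N)$ for all $i$. If
$\Gd M$ is finite, then so is every $\Gd K_i$. Thus $\Gd K<\infty$ in
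both parts. We claim that the Tate homology of $K$ and $N$ is zero.
This is automatic if $\Pd K<\infty$. Otherwise $h_{L(N)}$ vanishes in
high degrees, and it is periodic on $\mathbb{Z}$ by
Proposition \ref{prop:key}. The claim then follows from
Lemma \ref{lem:probe}(i).

(i) A complex with finitely generated homology and top homology in
degree $n$ has depth at least $-n$ at every prime, with equality at the
associated primes of the top homology. Since Tate homology localizes,
the theorem quoted above gives
$$\q(K,N)=\sup_\pr\{\depth A_\pr-\depth K_\pr-\depth N_\pr\}.$$
By Lemma \ref{lem:step}(i) over $A_\pr$, either
$\depth K_\pr=\depth M_\pr$, or both depths are at least
$\depth A_\pr$. In the latter case the expressions for $K$ and for $M$
are both at most zero. As $\q(K,N)\ge0$, the result follows.

(ii) Suppose the Tate homology of $K_i$ and $N$ is zero. The long exact
sequence in Tate homology then gives
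$$\widehat{\Tor}{}^A_j(K_{i-1},N)^{a_i}\simeq
\widehat{\Tor}{}^A_{j+n_i+1}(K_{i-1},N)^{b_i}
\qquad\text{for all }j\in\mathbb{Z}.$$
These modules vanish for $j\gg0$, and hence for all $j$. By descending
induction the Tate homology of $M$ and $N$ is zero, and the quoted
theorem applies.
\end{proof}

\section{Arbitrary residue fields}

We now drop the assumption of the previous section. A field which is
not algebraic over a finite field contains a unit of infinite order. By
\eqref{eq:late}, it is therefore the residue field of a ring over which
Theorems \ref{thm:ext} and \ref{thm:tor} fail, already for $c=0$. The
next result shows that for $c=0$ the failure is always confined to a
sparse set of degrees.

\begin{theorem}\label{thm:density}
Let $A$ be any local ring, and $M$ a nonzero module with bounded Betti
numbers. There are integers $g,w\ge0$, with $g=\depth A-\depth M$ if
$\Gd M<\infty$, such that these two conditions are equivalent for every
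module $N$.
\begin{enumerate}
\item[(i)] For some $t>g$ we have $\Ext_A^{t+i}(M,N)=0$ for
$0\le i\le w$.
\item[(ii)] The set $\{n\mid\Ext_A^n(M,N)\ne0\}$ has Banach density
zero.
\end{enumerate}
The same holds with $\Tor$ in place of $\Ext$.
\end{theorem}

\begin{proof}
Let $T$, $g$ and $w$ be attached to $K=M$. The complement of a sparse
set contains arbitrarily long intervals, so (ii) implies (i). For the
converse we may assume that $\Pd M=\infty$. Let $L$ be $L(N)^*$ in the
case of $\Ext$, and $L(N)$ in the case of $\Tor$. By
Lemma \ref{lem:probe}(i), the function $h_L$ vanishes at the $d$
consecutive integers $t+e,\dots,t+w$. Applying
Proposition \ref{prop:key}(i) to each of them, we find that
$\{n\ge0\mid h_L(n)\ne0\}$ is sparse. Now (ii) follows from
Lemma \ref{lem:probe}(i).
\end{proof}

Corollary \ref{cor:gar} also survives, in the form conjectured by
Auslander and Reiten. For modules of bounded dimension over a finite
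dimensional algebra, the familiar argument is that a module without
self-extensions has an open orbit in its module variety. Here
Proposition \ref{prop:key}(i) takes the place of that fact.

\begin{theorem}\label{thm:ar}
Let $A$ be any local ring, and let $M$ have almost reducible
complexity. If $\Ext_A^i(M,M\oplus A)=0$ for all $i>0$, then $M$ is
free.
\end{theorem}

\begin{proof}
Choose a reduction in which $K_c$ has bounded Betti numbers. By
Lemma \ref{lem:step}(ii) we have $\Ext_A^j(K_i,M)=0$ for all $i$ and
all $j>0$. Hence every map $K_{i-1}^{a_i}\to M$ extends to $K_i$. By
induction $M$ is a direct summand of $K_c$, so its Betti numbers
$\beta_n$ are bounded. If $\Pd M$ is finite, then $\Pd M=\p(M,A)=0$.
Suppose therefore that it is infinite.

Let $F$ be the minimal free resolution of $M$, and take $t_0$ and $d$
from Proposition \ref{prop:key}. For a probe $L$, write
$$\epsilon_L(n)=\ell\,\Ho^n\Hom_A(F,L)=h_{L^*}(n+e).$$
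Choose $m\ge t_0$ with $\beta_m\le\beta_n$ for all $n\ge t_0$. Let $N$
be the $m$th syzygy in $F$, and put $L=L(N)$. For $n>m$ the hypothesis
gives $\Ext_A^n(M,N)\simeq\Ext_A^{n-m}(M,M)=0$, and so
$\epsilon_L(n)=0$ by Lemma \ref{lem:probe}(i).

Since $\Ho_0(L)=N/\m N$, a surjection $N\to k$ induces a surjection of
probes $L\to k$. Its kernel $L'$ is a probe. The induced map
$$\Ho^m\Hom_A(F,L)\to\Ho^m\Hom_A(F,k)=\Hom_A(F_m,k)$$
is nonzero. Indeed, the quasi-isomorphisms in the proof of
Lemma \ref{lem:probe}(i) allow us to replace $L$ by $C\otimes_AN$, and
the cocycle $F_m\to N\to C\otimes_AN$ is sent to a surjection
$F_m\to k$. The long exact sequence for $0\to L'\to L\to k\to0$ now
gives
$$\epsilon_{L'}(m+1)<\beta_m\le\beta_n=\epsilon_{L'}(n+1)
\qquad\text{for all }n>m.$$
However, Proposition \ref{prop:key}(i) gives
$\epsilon_{L'}(m+1+jd)\le\epsilon_{L'}(m+1)$ for some $j\ge1$. This is
a contradiction.
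\end{proof}

Two further choices of parameters in the example of Section 2 show the
limits of these results.

\begin{example}
(i) The exceptional set in Theorem \ref{thm:density} can be infinite.
Take $V=\mathbb{F}_p(\xi)$, $(\alpha_1,\alpha_2)=(\xi,1+\xi)$,
$(\gamma_1,\gamma_2)=(1,-1)$ and $\lambda=1$. Then
$\sigma_n=1+\xi^n-(1+\xi)^n$ is Lech's sequence \cite{Lec}, which
vanishes for $n\ge1$ precisely when $n$ is a power of $p$. By
\eqref{eq:zeros}, the positive degrees in which $\Ext_A^n(M,N_1)$ is
nonzero are those of the form $p^j$ or $p^j-1$.

(ii) Some hypothesis on the module is needed even when $k$ is algebraic
over a finite field. Take $V=\overline{\mathbb{F}}_p$, $m=1$,
$\gamma_1=-1$ and $\lambda=1$, and let $\alpha_1$ have order $\nu$. For
$n\ge1$, the module $\Tor^A_n(N_1,M)$ is nonzero precisely when $n$ is
congruent to $0$ or $-1$ modulo $\nu$. Here $\nu$ can be arbitrarily
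large, while $A$ and $N_1$ do not depend on it. Hence the conclusions
for $\Tor$ in Theorems \ref{thm:tor} and \ref{thm:density} fail with
$N_1$ as the first module. The same family shows that $w$ cannot in
general be bounded in terms of the ring and the Betti numbers.
\end{example}

We leave two questions open. We do not know whether
Theorem \ref{thm:ext} extends to all modules of finite complexity when
$k$ is finite. Nor do we know whether the exceptional set in
Theorem \ref{thm:density} must be finite when $k$ has characteristic
zero.

\end{document}
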